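\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\wg}{wg}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Winding numbers and $3$-coloring in minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that all graphs of sufficiently large odd girth in a minor-closed class are $3$-colorable
if and only if the class omits some projective-planar graph. In that case, odd girth linear in $k$
guarantees a homomorphism to the cycle $C_{2k+1}$. We also show that in every proper minor-closed class,
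a parity condition on winding numbers, testable in polynomial time, determines up to a constant
factor the longest odd cycle to which a graph is homomorphic.
\end{abstract}

\section{Introduction}

By the theorem of Gr\"otzsch~\cite{grotzsch}, a planar graph needs four colors only if it contains a triangle.
Forbidding longer odd cycles gives stronger conclusions. The \emph{odd girth} of a graph is the length of its shortest odd cycle.
A graph is \emph{$C_{2k+1}$-colorable} if it has a homomorphism to the cycle $C_{2k+1}$, or equivalently, if its
circular chromatic number is at most $2+1/k$. For $k=1$ this is $3$-colorability.
Klostermeyer and Zhang~\cite{kz} proved that planar graphs of sufficiently large odd girth are $C_{2k+1}$-colorable,
and Naserasr~\cite{naserasr} recently showed that odd girth $4k+3$ is enough.
Kostochka, Kr\'al', Sereni and Stiebitz~\cite{kkss} proved that large odd girth also suffices for graphs of bounded tree-width.
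Galluccio, Goddyn and Hell~\cite{ggh} reached the same conclusion in every proper minor-closed class,
but only after forbidding short even cycles as well.

Even cycles cannot simply be disregarded. Youngs~\cite{youngs} found that non-bipartite quadrangulations of the
projective plane are never $3$-colorable, and their odd girth can be arbitrarily large. The cause is a parity constraint on
winding numbers, whose role on a fixed surface has been studied in depth~\cite{hutchinson,ms,dkt4,dkt6}.
The structure theorem of Dvo\v{r}\'ak, Kr\'al' and Thomas, as completed by Dvo\v{r}\'ak and Lidick\'y~\cite{dl},
says roughly that outside of a subgraph of bounded size and of two explicit kinds of cylinders, only winding numbers
restrict the $3$-colorings of an embedded triangle-free graph. DeVos et al.~\cite{dgmvz} developed a related theory for
circular colorings of embedded graphs of large edge-width.

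We show that winding numbers control colorings by odd cycles in every proper minor-closed class, and we determine
the classes in which large odd girth implies $3$-colorability. We first need a version of the parity constraint that does not refer to an embedding.

Given an orientation of a graph $G$ and a closed walk $W$, let $\delta(W)$ be the number of steps of $W$ that follow the
orientation minus the number of those that go against it. We call $W$ \emph{balanced} if $\delta(W)\equiv 0\pmod 4$.
The \emph{winding girth} $\wg(G)$ is the least integer $g$ such that every orientation of $G$ has an unbalanced cycle of
length at most $g$, or $\infty$ if there is no such integer. It is at least the girth and at most the odd girth of $G$.

If $G$ is $C_{2k+1}$-colorable, we can pull back a cyclic orientation of $C_{2k+1}$ to $G$. Then $\delta(W)$ is $2k+1$ times the
winding number of the coloring on $W$, and so it is zero when $W$ has length at most $2k$.

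\begin{observation}\label{obs-nec}
Every $C_{2k+1}$-colorable graph $G$ satisfies $\wg(G)>2k$.
\end{observation}

For example, let $G$ be a non-bipartite quadrangulation of the projective plane. Its suitably directed facial cycles sum up to
twice an odd cycle. Hence, in any orientation, their values of $\delta$ sum up to $2$ modulo $4$, and $\wg(G)\le 4$.
The same count modulo $4$ underlies the parity condition of~\cite{dl} on non-orientable surfaces.

Observation~\ref{obs-nec} has no converse in general, because there are graphs of large girth and large chromatic number.
Our first theorem gives a converse, up to a constant factor, as soon as a minor is excluded.

\begin{theorem}\label{thm-wind}
For every graph $H$, there exists a constant $c$ such that for every integer $k\ge 1$, every $H$-minor-free graph $G$
with $\wg(G)>ck$ is $C_{2k+1}$-colorable.
\end{theorem}

The second theorem says that if $H$ embeds in the projective plane, then even cycles do not matter.

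\begin{theorem}\label{thm-odd}
For every projective-planar graph $H$, there exists a constant $c$ such that for every integer $k\ge 1$, every $H$-minor-free graph
of odd girth greater than $ck$ is $C_{2k+1}$-colorable.
\end{theorem}

Together with the graphs of Youngs, this identifies all minor-closed classes that admit a theorem of Gr\"otzsch's type.

\begin{corollary}\label{cor-main}
The following statements are equivalent for a minor-closed class $\CC$.
\begin{enumerate}[(a)]
\item All graphs in $\CC$ of sufficiently large odd girth are $3$-colorable.
\item For every $k$, all graphs in $\CC$ of sufficiently large odd girth are $C_{2k+1}$-colorable.
\item Some projective-planar graph does not belong to $\CC$.
\end{enumerate}
\end{corollary}

The question settled by Corollary~\ref{cor-main} arises directly from~\cite{ggh}. To our recollection, this answer was conjectured
in connection with that paper, and we claim only the proof.

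Theorem~\ref{thm-wind} contains the theorem of Galluccio, Goddyn and Hell, since the winding girth is at least the girth.
Theorem~\ref{thm-odd} applies to $K_6$-minor-free graphs, and thus to linklessly embeddable graphs. It applies to graphs on any fixed
orientable surface, with no assumption on the edge-width. It also applies to graphs of bounded tree-width, where the bound of~\cite{kkss}
is doubly exponential in $k$. The linear dependence on $k$ is best possible, as $C_{2k-1}$ is not $C_{2k+1}$-colorable.
We do not estimate $c$, and so we do not recover the good constants known for planar graphs.

The winding girth can be computed in polynomial time. A closed walk of odd length is never balanced, and for one of even length, being balanced
is a linear equation over $\ZZ_2$ in the directions of the edges. Choose a breadth-first search tree from each vertex.
Every cycle of length at most $g$ is a sum of closed walks of length at most $g$ that consist of an edge and the two paths joining its ends to the root of one of the trees,
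and so only these walks need to be tested. Thus Theorem~\ref{thm-wind} gives a constant-factor approximation algorithm
for the length of the longest odd cycle to which an $H$-minor-free graph is homomorphic.

The next result, which is much easier, deals with the remaining classes. Part (b) shows that, unlike on a fixed surface,
an exact and efficiently testable criterion for $3$-colorability cannot be expected in them.

\begin{theorem}\label{thm-rest}
Let $H$ be a graph.
\begin{enumerate}[(a)]
\item All $H$-minor-free graphs of sufficiently large odd girth are $4$-colorable.
\item If $H$ is $3$-connected and not projective-planar, then for every $g$, deciding $3$-colorability of $H$-minor-free graphs of
odd girth at least $g$ is NP-complete.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm-wind} and~\ref{thm-odd} are proved together. Their assumptions provide a labelling of the edges modulo $4$ or $2$
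that sums to zero on short cycles. The main task is to replace it by a labelling with bounded integers of the same parities that still sums to zero on short cycles.
In Section~\ref{sec-sums} we show that the ability to do so survives adding apex vertices and taking clique-sums.
Section~\ref{sec-surf} treats graphs on surfaces, and it is the only place where orientability matters.
Section~\ref{sec-vort}, the core of the proof, treats vortices. In Section~\ref{sec-main} we apply the Graph Minor Structure Theorem and
turn the integer labelling into a coloring.

\section{Apex vertices and clique-sums}\label{sec-sums}

Graphs are finite and loopless; parallel edges are allowed, but they are ignored when deciding membership in a class. We write $N_r(X)$ for the set of vertices at
distance at most $r$ from a set $X$. The \emph{weak diameter} of a subgraph of $G$ is the maximum distance in $G$ between two of its vertices.

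For an abelian group $A$, an \emph{$A$-form} $z$ on $G$ assigns an element of $A$ to each directed edge, so that reversing the edge changes the sign.
We write $z(u,v)$ for its value on an edge from $u$ to $v$, and $z(W)$ for the sum along a walk $W$.
A function $\varphi:V(G)\to A$ defines the form $d\varphi(u,v)=\varphi(v)-\varphi(u)$. Such a form is \emph{exact}, and $\varphi$ is its \emph{potential}.
A form is \emph{$g$-closed} if it vanishes on all cycles, and hence on all closed walks, of length at most $g$.
An integer form or function is \emph{$K$-bounded} if all its values lie in $[-K,K]$.

Until the end of Section~\ref{sec-vort}, we fix $q\in\{2,4\}$. An \emph{$(L,K)$-lift} of a $\ZZ_q$-form $z$ is an $L$-closed $K$-bounded integer form
that is congruent to $z$ modulo $2$ on every edge. Note that the congruence is only modulo $2$, even if $q=4$.
A class $\CC$ is \emph{$q$-tame}, or just \emph{tame}, if for every integer $L\ge 2$ there exist integers $g,K\ge 2$ such that
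every $g$-closed $\ZZ_q$-form on a graph from $\CC$ has an $(L,K)$-lift. A finite union of tame classes is tame.

It is convenient to contract edges without changing the graph. In a \emph{weighted graph}, each edge has length $0$ or $1$.
Lengths of walks and distances are measured accordingly, and \emph{all forms are required to vanish on the edges of length $0$}.
A weighted graph \emph{represents} the minor obtained by contracting these edges and deleting loops and repeated edges.
For $g\ge 2$, the $g$-closed forms on a weighted graph correspond exactly to those on the minor that it represents.
Hence, if $\CC$ is minor-closed and tame, then lifts with the same constants also exist in weighted graphs from $\CC$.

\begin{observation}\label{obs-basic}
Let $G$ be a graph, possibly weighted in (a) and (b).
\begin{enumerate}[(a)]
\item A $(2D+1)$-closed form is exact on each subgraph of weak diameter at most $D$. If the form is $K$-bounded, then it has a $KD$-bounded potential there.
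\item A connected subgraph contained in $N_r(X)$ has weak diameter at most $|X|(2r+1)$.
\item If $z+d\varphi$ has an $(L,K)$-lift, then $z$ has an $(L,K+1)$-lift.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), sum the form along shortest paths from a fixed vertex of the subgraph. For (b), assign to each vertex a nearest vertex of $X$, and note that
adjacent vertices are assigned vertices at distance at most $2r+1$. For (c), add $d\varphi'$ to the lift, where $\varphi'(v)\in\{0,1\}$ is the parity of $\varphi(v)$.
\end{proof}

Let $\CC^{+m}$ be the class of graphs $G$ such that $G-X\in\CC$ for a set $X$ of at most $m$ vertices.

\begin{lemma}\label{lemma-apex}
If $\CC$ is minor-closed and tame, then so is $\CC^{+m}$.
\end{lemma}
\begin{proof}
The class is clearly minor-closed. Given $L$, let $g_0$ and $K_0$ be the constants for $\CC$ and $L$.
Suppose that $G-X\in\CC$ and $|X|\le m$, and let $z$ be a $g$-closed $\ZZ_q$-form on $G$, where $g\ge g_0$ is large in terms of $m$, $L$ and $g_0$.
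Let $U=N_L(X)$ and $U'=N_{L+g_0}(X)$. By Observation~\ref{obs-basic}(a,b), the form $z$ is exact on $G[U']$. By part (c), we can assume that it vanishes there.

Give length $0$ to the edges of $G[U]$. A closed walk of weighted length at most $g_0$ either stays in $U'$, or avoids $U$ and has at most $g_0$ edges.
So $z$ is $g_0$-closed in the weighted graph, and its restriction to the weighted graph $G-X$ has an $(L,K_0)$-lift $y$.
Extend $y$ by zero to the edges incident with $X$. Then $y\equiv z\pmod 2$, and $y$ vanishes on $G[U]$.
A closed walk with at most $L$ edges either avoids $X$ or stays in $U$, and thus $y$ is an $(L,K_0)$-lift of $z$.
\end{proof}

The \emph{adhesion sets} of a tree-decomposition are the intersections of adjacent bags. The \emph{torso} of a bag is obtained from the subgraph
that it induces by turning its intersections with the adjacent bags into cliques. Let $\CC_m$ be the class of graphs that have a tree-decomposition with all adhesion sets
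of size at most $m$ and all torsos in $\CC$. The induction on $m$ in the next proof is modelled on an argument of Bonamy et al.~\cite{asdim} for asymptotic dimension.

\begin{lemma}\label{lemma-sum}
If $\CC$ is minor-closed and tame, then so is $\CC_m$.
\end{lemma}
\begin{proof}
Taking a minor replaces each torso by one of its minors, and so $\CC_m$ is minor-closed. We prove tameness by induction on $m$.
The class $\CC_0$ consists of disjoint unions of graphs from $\CC$, and it is tame. Let $m\ge 1$.
By the induction hypothesis and Lemma~\ref{lemma-apex}, the class $\DD=(\CC_{m-1})^{+m}$ is minor-closed and tame.

Consider $G\in\CC_m$ and root its decomposition. For a node $t$, let $X_t$ be the intersection of its bag with the bag of its parent,
or the empty set if $t$ is the root. We partition the tree into subtrees, starting at the root: repeatedly take an unused node $t$ nearest to the root,
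and group it with all its descendants $s$ such that $X_s\cap X_t\neq\emptyset$. Merge each group into a single node whose bag is the union of its bags.
All adhesion sets inside the group of $t$ meet $X_t$. Hence, deleting $X_t$ from the new torso leaves a graph from $\CC_{m-1}$.
We obtain a decomposition with torsos in $\DD$ and adhesion sets of size at most $m$, in which
\begin{equation}\label{eq-disj}
X_t\cap X_p=\emptyset\quad\text{whenever $p$ is the parent of $t$.}
\end{equation}

Let $L$ be given; we can assume that $L\ge m$. Let $g_0$ and $K_0$ be the constants for $\DD$ and $L$, and let $z$ be an $Lg_0$-closed $\ZZ_q$-form on $G$.
Let $G^+$ be obtained by joining each two non-adjacent vertices that lie in a common adhesion set and are at distance at most $L$ in $G$.
Define $z$ on each new edge as the sum along a shortest path between its ends. The result is $g_0$-closed.
For each node $t$, choose an $(L,K_0)$-lift $y_t$ of $z$ on the subgraph of $G^+$ induced by the bag of $t$.

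Let $t$ be a node with parent $p$. On $G^+[X_t]$, the form $y_p-y_t$ has even values, and it is exact since $|X_t|\le L$.
Thus it has a $2mK_0$-bounded potential $\varphi_t$ with even values. Extend $\varphi_t$ by zero to the rest of the bag, and let $y'_t=y_t+d\varphi_t$.
For the root, let $y'_t=y_t$. By~\eqref{eq-disj}, we have $y'_t=y_p=y'_p$ on $G^+[X_t]$. Therefore, the forms $y'_t$ combine to a
$(4m+1)K_0$-bounded form $y\equiv z\pmod 2$ on $G^+$.

Finally, let $C$ be a cycle of length at most $L$ in $G$. Each adhesion set intersects $G^+[V(C)]$ in a clique, and so each induced cycle of $G^+[V(C)]$
lies in a single bag. Hence $y$ vanishes on these cycles. As $C$ is a sum of them, $y(C)=0$.
\end{proof}

The class of graphs with at most $m$ vertices is tame, since all $m$-closed forms on them are exact. This gives the following consequence.

\begin{corollary}\label{cor-tw}
For every $m$, the class of graphs of tree-width at most $m$ is tame.
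\end{corollary}

\section{Graphs on surfaces}\label{sec-surf}

We start with a variant of standard facts on flows in bidirected graphs, see~\cite{bouchet}.

\begin{lemma}\label{lemma-matrix}
Let $B$ be an integer matrix in which the absolute values of the entries of each column sum up to at most $2$.
If $z$ is an integer vector with $Bz\equiv 0\pmod 4$, then there exists a vector $y\equiv z\pmod 2$ with entries in $\{0,\pm1,\pm2\}$ such that $By=0$.
\end{lemma}
\begin{proof}
Consider the abelian group with one generator for each row and one relation for each column. Each non-trivial relation is of the form $a=\pm b$, $a=0$ or $2a=0$,
and so the group is a direct sum of copies of $\ZZ$ and $\ZZ_2$. If $Bz=4w$, then $w$ has finite order in this group, and thus $2w=Bu$ for an integer vector $u$.
Hence $B(z-2u)=0$.

We can therefore choose $y\equiv z\pmod 2$ with $By=0$ and $\sum_e|y_e|$ minimum. Changing the signs of columns, we can assume that $y\ge 0$.
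Write each column as a sum of at most two signed unit vectors, its \emph{ends}, and take $y_e$ copies of each column $e$.
As $By=0$, the ends of the copies can be split into pairs of opposite vectors. This links the copies into paths and cycles, which we call \emph{strands}.
Choose the pairing with as many strands as possible. If a strand contained three copies of the same column, it would pass through two of them in the same
direction, and exchanging the partners of their first ends would split it in two. Hence, the vector $s$ counting the copies in a strand has entries at most $2$.
We also have $Bs=0$ and $0\le s\le y$. If $0<s_e<y_e$ for some $e$, then $y-2s$ contradicts the choice of $y$.
So all copies of a column lie in one strand, and $y_e\le 2$ for every $e$.
\end{proof}

Surfaces are compact and connected. They may have a boundary, whose components are called \emph{cuffs}.
If $q=4$, then every surface is \emph{admissible}; if $q=2$, then only the orientable ones are.
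The way short cycles are uncrossed below is familiar from minimum cycle bases of planar graphs~\cite{hm}.

\begin{lemma}\label{lemma-surf}
For every admissible surface $\Sigma$ without boundary, the class of graphs embeddable in $\Sigma$ is tame.
\end{lemma}
\begin{proof}
We use induction on the Euler genus. Fix $L$, and let $G$ be embedded in $\Sigma$. Suppose that $G$ has a non-contractible cycle $C$ of length at most $L$.
Then each component of $G-V(C)$ embeds in an admissible surface of smaller Euler genus. By the induction hypothesis and Lemma~\ref{lemma-apex},
the graph $G$ belongs to a tame class depending only on $\Sigma$ and $L$, and we are done.

Thus, assume that each cycle $C$ of length at most $L$ bounds a closed disk $\Delta_C$. The disk is unique unless $\Sigma$ is the sphere, where we choose all the disks
to avoid a fixed point outside of $G$. We show that every $L$-closed $\ZZ_q$-form $z$ has an $(L,2)$-lift.

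Give the edges costs in $[1,1+1/L)$ so that distinct sets of edges have distinct total costs. Let $\LL$ be the set of cycles of length at most $L$
that contain the cheapest path between any two of their vertices. If a cycle of length at most $L$ is not in $\LL$, then some cheapest path splits it into two cheaper cycles.
These cost less than $L+1$, and so they also have length at most $L$. It follows that a form vanishing on all cycles of $\LL$ is $L$-closed.

Distinct cycles $C,C'\in\LL$ are disjoint or meet in a path. Hence $C'\setminus C$ is connected, and $C'$ either lies in $\Delta_C$ or avoids its interior.
Consequently, $\Delta_C$ and $\Delta_{C'}$ are nested or have disjoint interiors. Orient the maximal disks, in agreement with an orientation of $\Sigma$ if it has one,
and let the other disks inherit these orientations. We view each $C\in\LL$ as the vector in $\ZZ^{E(G)}$ given by the oriented boundary of $\Delta_C$.
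Let $b_C=C-\sum C'$, where the sum is over the cycles $C'\in\LL$ whose disks are maximal among those properly contained in $\Delta_C$.
Let $B$ be the matrix with rows $b_C$. A form $y$ is $L$-closed if and only if $By=0$.

Each of the two sides of an edge $e$ contributes $\pm 1$ to the column of $e$, in the row of the smallest disk containing that side, and contributes nothing if there is no such disk.
If $q=4$, then Lemma~\ref{lemma-matrix} gives the lift. If $q=2$, then $\Sigma$ is orientable and the two contributions have opposite signs.
So $B$ is the incidence matrix of a directed graph (possibly with loops) with one row deleted. Since $Bz\equiv 0\pmod 2$, the edges on which $z$ is non-zero form a subgraph of this
directed graph with all degrees even. An Eulerian orientation of the subgraph gives a lift with values in $\{0,\pm1\}$.
\end{proof}

\section{Vortices}\label{sec-vort}

A \emph{vortex of width $m$} is a graph $R$ with a sequence of distinct vertices $p_1$, \ldots, $p_n$, its \emph{society}, and a path-decomposition
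$(B_1,\ldots,B_n)$ such that $p_i\in B_i$ and $|B_i|\le m$ for every $i$.

We can already find lifts in a vortex and in the embedded graph to which it is attached, but they need not fit together.
Their difference along the society may add up to an unbounded amount, and then no bounded potential corrects it.
The next lemma shows that the vortex can absorb this difference, provided that it stays bounded on certain small subgraphs.
These subgraphs do not cross, and so the proviso can be enforced within the surface. The graph $O$ in the lemma will record the short connections through the surface.

\begin{lemma}\label{lemma-cells}
For all positive integers $m$ and $L$, there exists $D\ge L$ with the following property. Let $R$ be a weighted vortex of width $m$ with society $p_1$, \ldots, $p_n$, where $n\ge 3$.
Let $O$ be a simple weighted outerplane graph with outer cycle $p_1\ldots p_n$, edge-disjoint from $R$, and let $\Gamma=R\cup O$.
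Then there exists a family of connected subgraphs of $O$, called \emph{cells}, such that the following hold.
\begin{enumerate}[(a)]
\item Each cell has weak diameter at most $D$ in $\Gamma$.
\item For each cell, take a new vertex, its \emph{hub}, and join it to all vertices of the cell. The hubs and their edges can be drawn without crossings
inside a disk whose boundary passes through $p_1$, \ldots, $p_n$ in order.
\item If an integer form $y$ on $O$ has an $M$-bounded integer potential on each cell, then $y=w+da$ on $O$,
for an $L$-closed $4M$-bounded integer form $w$ on $\Gamma$ and a $5M$-bounded function $a:V(O)\to\ZZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
We write $i$ for $p_i$ and measure all distances in $\Gamma$. Let $r=2mL$ and $Q=2r+1$.

\medskip\noindent\emph{Elementary forms.}
For an interval $J=[s,t]$ with $s<t$, let $X_J=B_s\cup B_t$ and $I_J=(B_s\cup B_{s+1}\cup\ldots\cup B_t)\setminus X_J$.
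The vertices of $I_J$ appear only in the bags $B_i$ with $s<i<t$. In particular, each society vertex in $I_J$ lies strictly between $s$ and $t$, while $J\subseteq I_J\cup X_J$.
We call $J$ \emph{clean} if no edge of $O$ joins a vertex strictly between $s$ and $t$ to a vertex outside of $J$.
In that case, all neighbors of $I_J$ in $\Gamma$ lie in $I_J\cup X_J$.

Let $J=[s,t]$ be clean. Let $S'_J$ be the smallest subset of $X_J$ that contains $s$ and is at distance greater than $L$ from the rest of $X_J$. Let $S_J=N_0(S'_J)$,
and let $\sigma_J$ be the indicator function of $S_J$. Then $S_J\subseteq N_r(s)$, and $\sigma_J$ takes the same value on any two vertices of $X_J$ at distance at most $L$.
Define a form $c_J$ on $\Gamma$ to be $d\sigma_J$ on the edges with both ends in $I_J\cup X_J$, and $0$ on the edges with no end in $I_J$.
The two rules agree on the edges with both ends in $X_J$, and $c_J$ vanishes on the edges of length $0$.

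The form $c_J$ is $L$-closed. Indeed, a closed walk that avoids $X_J$ lies in $I_J$ or avoids it, and so its sum is zero. Any other closed walk of length at most $L$
is split by its visits to $X_J$ into segments, each of which lies in $I_J\cup X_J$ or avoids $I_J$. The ends of a segment are at distance at most $L$, and so its sum is zero as well.

\medskip\noindent\emph{Walls.}
We identify an edge $st$ of $O$, where $s<t$, with the clean interval $[s,t]$. If $f=st$ and $t>s+1$, then the face \emph{below} $f$ is bounded by $f$ and an increasing
path $P_f$ from $s$ to $t$. We call the edges of $P_f$ the \emph{children} of $f$. This turns $E(O)$ into a tree rooted at the edge $[1,n]$.
We select two families of clean intervals, called \emph{walls}.

Mark the root, and proceed down the tree. The \emph{guard} of a non-root edge $[s,t]$ is its nearest marked proper ancestor $e$, and we mark $[s,t]$ if $\dist(s,X_e)>Q$.
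The marked edges are the \emph{walls of the first kind}.

Next, consider each edge $f=[s,t]$ that has children. Let $u_0=s$, and for as long as possible, let $u_{j+1}$ be the first vertex of $P_f$ after $u_j$ whose distance
from $X_f\cup\{u_j\}$ is greater than $Q$. This gives inner vertices $u_1$, \ldots, $u_\ell$ of $P_f$, where $\ell\ge 0$. Let $u_{\ell+1}=t$.
The subpaths of $P_f$ from $u_j$ to $u_{j+1}$ for $0\le j\le\ell$ are its \emph{pieces}. The intervals $J=[u_j,u_{j+1}]$ for $1\le j\le\ell$ are the \emph{walls of the second kind}.
The ends of such a wall are at distance greater than $Q$, and so
\begin{equation}\label{eq-ends}
\sigma_J(u_j)=1\quad\text{and}\quad\sigma_J(u_{j+1})=0.
\end{equation}

We claim that for distinct walls $J$ and $J'$ of the same kind,
\begin{equation}\label{eq-far}
\text{if $|J\cap J'|\ge 2$, then $\dist(S_J,S_{J'})>1$.}
\end{equation}
Such walls are nested, say $J'\subset J$. Let $e$ be the guard of $J'$ if they are of the first kind, and the edge such that $J'$ was chosen on $P_e$ otherwise.
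In both cases $J'\subseteq e\subseteq J$. The left end of $J'$ lies in $I_e$, at distance greater than $Q$ from $X_e$, while the left end of $J$ does not lie in $I_e$.
So the two left ends are at distance greater than $Q=2r+1$, and~\eqref{eq-far} follows.

If $|J\cap J'|\le 1$, then $I_{J'}$ is disjoint from $I_J\cup X_J$, and so no edge is incident with both $I_J$ and $I_{J'}$.
Together with~\eqref{eq-far}, this shows that each edge of $\Gamma$ has $c_J\neq 0$ for at most one wall $J$ of each kind.

\medskip\noindent\emph{Cells.}
Let $O'$ be the plane graph obtained from $O$ by replacing each marked edge by two parallel copies: the \emph{upper} one on the side of its parent
(on the outer side for the root), and the \emph{lower} one. A \emph{corner} consists of a vertex of an inner face of $O'$ and the two edges of the face incident with it.
The corners of the faces of length two are \emph{broken}, and so are the corners at $u_1$, \ldots, $u_\ell$ in the face below each edge $f$.
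Consider the equivalence on $E(O')$ generated by sharing an unbroken corner. Each of its classes gives a connected subgraph of $O$, and these subgraphs are the cells.

To prove (b), draw $O'$ in the disk and subdivide each edge once. For each unbroken corner, join the two subdividing vertices by an edge drawn along the corner.
Contracting these new edges turns each class into the required hub.

To prove (a), note that the piece of $P_f$ starting at $u_j$ lies in $N_{Q+1}(X_f\cup\{u_j\})$. By Observation~\ref{obs-basic}(b), its weak diameter is at most $D_1=(2m+1)(2Q+3)$.
For a marked edge $e$, let $E_e$ consist of the lower copy of $e$ and of the edges with guard $e$, where we take the upper copies of the marked ones.
The two edges of an unbroken corner lie in the same set $E_e$. Hence, each class other than the upper copy of the root lies in some $E_e$,
and consists of pieces and possibly of the lower copy of $e$.
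Call this copy and the unmarked edges of $E_e$ \emph{near}; their ends lie in $N_{Q+1}(X_e)$.
An unbroken corner that is not inside a piece consists of a near edge $f$ and the first or the last edge of $P_f$.
So if a class is not a single piece, then each of its pieces contains an end of a near edge, and the cell lies in $N_{Q+1+D_1}(X_e)$.
Thus (a) holds with $D=2m(2Q+2D_1+3)$.

\medskip\noindent\emph{The decomposition of $y$.}
For an edge $\varepsilon$ of $O'$, let $\lambda_\varepsilon$ be the given $M$-bounded potential of $y$ on the cell of its class.
We assign an integer $n_J$ with $|n_J|\le 2M$ to each wall $J=[s,t]$, by the formula
$$n_J=\lambda_{\varepsilon'}(s)-\lambda_\varepsilon(s).$$
If $J$ is of the first kind, then $\varepsilon$ is its upper and $\varepsilon'$ its lower copy. In this case we also have $n_J=\lambda_{\varepsilon'}(t)-\lambda_\varepsilon(t)$,
as both potentials change by $y(s,t)$ along $J$. If $J$ is of the second kind, chosen on $P_f$, then $\varepsilon$ and $\varepsilon'$ are the edges
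of the face of $O'$ below $f$ that precede and follow $s$, respectively.
Let $w=\sum_J n_Jc_J$. This form is $L$-closed and $4M$-bounded.

A wall $J$ \emph{covers} an edge $\varepsilon$ of $O'$ if both ends of $\varepsilon$ lie in $J$ and $\varepsilon$ is not the upper copy of $J$. For an end $v$ of $\varepsilon$, let
$$a_\varepsilon(v)=\lambda_\varepsilon(v)-\sum_{J\text{ covers }\varepsilon}n_J\sigma_J(v).$$
By~\eqref{eq-far}, the sum has at most two non-zero terms, and so $|a_\varepsilon(v)|\le 5M$.

We claim that $a_\varepsilon(v)$ does not depend on $\varepsilon$. It suffices to compare the two edges of a corner at $v$.
The two copies of a marked edge $J$ are covered by the same walls, except that $J$ itself covers only the lower one. Since $\sigma_J=1$ at both ends of $J$,
the claim for these corners follows from the choice of $n_J$. Now consider the face below an edge $f$. All its edges are covered by the walls containing $f$.
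The only other walls that cover its edges are $[u_j,u_{j+1}]$ for $1\le j\le\ell$, each covering the edges of its own piece.
At a corner inside a piece, both edges have the same potential and are covered by the same walls.
At the two corners containing $f$, the potentials are the same, and the sums are the same by~\eqref{eq-ends}.
At $u_j$ with $1\le j\le\ell$, the potential changes by $n_{[u_j,u_{j+1}]}$, and by~\eqref{eq-ends}, so does the sum. This proves the claim, and we write $a(v)=a_\varepsilon(v)$.

Finally, let $uv$ be an edge of $O$, and let $\varepsilon$ be this edge in $O'$, or its upper copy if it is marked.
If a wall $J$ covers $\varepsilon$, then $c_J(u,v)=d\sigma_J(u,v)$. Otherwise $uv$ has no end in $I_J$, because $J$ is clean, and $c_J(u,v)=0$.
Hence $a(v)-a(u)=y(u,v)-w(u,v)$, which proves (c).
\end{proof}

For a surface $\Sigma$, let $\VV(\Sigma,m)$ be the class of edge-disjoint unions $G=G_0\cup R_1\cup\ldots\cup R_h$ of the following kind.
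The graph $G_0$ is embedded in $\Sigma$ and meets its boundary only in vertices, called \emph{boundary vertices}.
The graphs $R_1$, \ldots, $R_h$ are pairwise disjoint vortices of width $m$, one for each cuff that contains a vertex.
The society of $R_i$ consists of the vertices of its cuff, in order along the cuff, and $R_i$ has no other vertex in common with $G_0$.

\begin{lemma}\label{lemma-vort}
For every admissible surface $\Sigma$ and every $m$, the class of minors of graphs from $\VV(\Sigma,m)$ is tame.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma-surf}, we can assume that $\Sigma$ has a boundary, and so its Euler characteristic is at most $1$.
We use downward induction on the Euler characteristic, for all $m$ at once.
The class $\VV(\Sigma,m)$ is closed under deleting edges. Hence, up to isolated vertices, each of the minors is represented by a weighted graph $G\in\VV(\Sigma,m)$.
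Fix $L$, and let $z$ be a $g$-closed $\ZZ_q$-form on $G$, where $g$ is sufficiently large in terms of $\Sigma$, $m$ and $L$.

We make two simplifications. First, as long as $G_0$ has an edge of length $0$ with an end outside of the boundary, we contract it and delete the resulting loops.
Afterwards, all edges of $G_0$ of length $0$ join boundary vertices.
Second, we join each boundary vertex $p_i$ to the next vertex of its cuff (possibly itself) by a new path of length $g+1$, and we set $z=0$ on this path.
We draw the path along the cuff, with its vertices on the cuff, and we give each new vertex $v$ the bag $B_i\cup\{v\}$.
The form $z$ remains $g$-closed, and the vortices now have width $m+1$. No constant below depends on the number of added vertices.

Let $U$ be the set of vertices at distance at most $L$ from the boundary vertices in $G_0$. Choose a breadth-first search forest of $G_0[U]$ whose roots are the boundary vertices,
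and let $\rho(v)$ be the root of the tree containing $v$. For an edge $uv$ of $G_0[U]$, let $W_{uv}$ be the walk that follows the forest from $\rho(u)$ to $u$,
takes the edge, and follows the forest from $v$ to $\rho(v)$. It has at most $2L+1$ edges.
Let $O$ be the simple graph on the boundary vertices in which distinct $p$ and $p'$ are adjacent if one of these walks joins them.
Let $T_{pp'}$ be a shortest such walk; it is a path with no inner vertex on the boundary.
Give the edge $pp'$ of $O$ length $0$ if $T_{pp'}$ has length $0$, and length $1$ otherwise, and let $z$ take the value $z(T_{pp'})$ on it.

Suppose first that an edge $pp'$ of $O$ joins different cuffs, or that its ends alternate on a cuff with the ends of a disjoint edge of $O$.
Then $T_{pp'}$ does not separate $\Sigma$; in the second case, this is because the paths of the two edges are disjoint.
Cutting along $T_{pp'}$ gives an admissible surface $\Sigma'$ with boundary, whose Euler characteristic is larger by one.
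Let $X$ consist of the vertices of $T_{pp'}$ and of the bags of $p$ and $p'$, so that $|X|\le 2L+2m+4$.
Deleting these bags breaks the affected vortices into vertex-disjoint parts, attached to disjoint arcs of the cuffs of $\Sigma'$.
We concatenate their path-decompositions along each cuff, reversing them where necessary and putting new isolated vertices in place of deleted society vertices.
This shows that $G-X$ is a subgraph of a graph from $\VV(\Sigma',m+1)$. There are only finitely many possibilities for $\Sigma'$.
By the induction hypothesis and Lemma~\ref{lemma-apex}, the minor represented by $G$ belongs to a tame class depending only on $\Sigma$, $m$ and $L$, and we are done.

Hence, we can assume that $O$ is a disjoint union of outerplane graphs whose outer cycles are the societies.
Let $\Gamma=O\cup R_1\cup\ldots\cup R_h$. This graph has tree-width less than $3(m+1)$: triangulate each component of $O$, and for each triangle $p_ip_jp_l$
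take the bag $B_i\cup B_j\cup B_l$. Apply Lemma~\ref{lemma-cells} to each vortex, obtaining $D$ and the cells.
The form $z$ is $\lfloor g/(2L+1)\rfloor$-closed on $\Gamma$. By Corollary~\ref{cor-tw}, it has a $(2D+1,K_1)$-lift $y_1$ on $\Gamma$, where $K_1$ depends only on $m$ and $L$.

Let $G^\star$ be obtained from $G_0$ by adding the hubs of all cells, with edges of length $1$. By Lemma~\ref{lemma-cells}(b), it embeds in the surface obtained by capping the cuffs of $\Sigma$ with disks.
In each cell, choose a base vertex. On the edge from the hub to a vertex $v$, define $z$ as the sum along a shortest path in $\Gamma$ from the base vertex to $v$.
A closed walk of length $\ell$ in $G^\star$ then has the same sum as a closed walk of length at most $\ell D(2L+1)$ in $G$.
Since $g$ is large, Lemma~\ref{lemma-surf} gives a $(4L+2,K_0)$-lift $y_0$ of $z$ on $G^\star$, where $K_0$ depends only on $\Sigma$ and $L$.

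Both lifts agree with $z$ modulo $2$, and thus
$$y(p,p')=\tfrac12\bigl(y_0(T_{pp'})-y_1(p,p')\bigr)$$
defines an integer form on $O$. Consider a cell with hub $x$. For each of its edges $pp'$, the path $T_{pp'}$ and $x$ form a cycle of length at most $2L+3$,
and so $y_0(T_{pp'})=y_0(x,p')-y_0(x,p)$. By Observation~\ref{obs-basic}(a), the form $y_1$ has a $K_1D$-bounded potential on the cell.
Hence $2y$ has an $M$-bounded potential on the cell, where $M=K_0+K_1D$. Subtracting its value at the base vertex and dividing by two gives an $M$-bounded potential of $y$,
which is integral since the cell is connected. By Lemma~\ref{lemma-cells}(c), we can write $y=w+da$ on $O$. Extend $a$ by zero to the rest of $G_0$, and let
$$y^\star=\begin{cases}
y_0-2\,da&\text{on the edges of $G_0$,}\\
y_1+2w&\text{on the edges of the vortices.}
\end{cases}$$
Then $y^\star\equiv z\pmod 2$, and $y^\star$ is $21M$-bounded. An edge of $G_0$ of length $0$ has the same ends as an edge of $O$ of length $0$, on which $da=y-w=0$.
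So $y^\star$ vanishes on all edges of length $0$. Moreover, each edge $pp'$ of $O$ satisfies
\begin{equation}\label{eq-match}
y^\star(T_{pp'})=(y_1+2y-2\,da)(p,p')=(y_1+2w)(p,p').
\end{equation}

It remains to show that $y^\star(W)=0$ for every closed walk $W$ of length at most $L$ in $G$. This is clear if $W$ lies in $G_0$.
Otherwise, each maximal subwalk of $W$ in $G_0$ starts and ends in boundary vertices, and thus it lies in $G_0[U]$.
Replacing each of its edges $uv$ by $W_{uv}$ does not change $y^\star(W)$, since the paths in the forest cancel.
As $y_0$ is $(4L+2)$-closed, $y^\star(W_{uv})$ is equal to $0$ if $\rho(u)=\rho(v)$, and to $y^\star(T_{\rho(u)\rho(v)})$ otherwise.
Let $W'$ be the closed walk in $\Gamma$ obtained from $W$ by omitting the edge $uv$ in the former case and replacing it by the edge $\rho(u)\rho(v)$ of $O$ in the latter.
It is not longer than $W$, and $y_1+2w$ is $L$-closed. By~\eqref{eq-match}, we have $y^\star(W)=(y_1+2w)(W')=0$.
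\end{proof}

\section{The coloring theorems}\label{sec-main}

We use the Graph Minor Structure Theorem in the following form; see also~\cite{dkmw}. The restriction on the surfaces is essential for us.

\begin{theorem}[Robertson and Seymour~\cite{rs}]\label{thm-rs}
For every non-planar graph $H$, there exists $m$ such that every $H$-minor-free graph has a tree-decomposition with adhesion sets of size at most $m$,
in which each torso belongs to $\VV(\Sigma,m)^{+m}$ for some surface $\Sigma$ with at most $m$ cuffs in which $H$ cannot be embedded.
\end{theorem}

\begin{corollary}\label{cor-tame}
For every graph $H$, the class of $H$-minor-free graphs is $4$-tame. If $H$ is projective-planar, then the class is also $2$-tame.
\end{corollary}
\begin{proof}
If $H$ is planar, replace it by its disjoint union with $K_5$, which is projective-planar. Only finitely many surfaces appear in Theorem~\ref{thm-rs}.
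A projective-planar graph embeds in every non-orientable surface, and so if $H$ is projective-planar, then all of these surfaces are orientable.
Both claims now follow by applying Lemmas~\ref{lemma-vort}, \ref{lemma-apex} and~\ref{lemma-sum}, in this order.
\end{proof}

A lift has bounded values, while a coloring requires small ones. To pass from the former to the latter, we contract large clusters before taking the lift,
and then spread its values over them. The clusters come from the shortcut partitions of Chang, Conroy, Le, Milenkovi\'c, Solomon and Than.
The following is a special case of their Theorem~1.2, applied to each component.

\begin{theorem}[Chang et al.~\cite{shortcut}]\label{thm-short}
For every graph $H$, there exists an integer $h\ge 1$ with the following property. For every $H$-minor-free graph $G$ and every integer $\Delta\ge 1$, the vertices of $G$ can be
partitioned into parts inducing connected subgraphs of diameter at most $\Delta$, so that any two vertices at distance at most $\Delta$ are joined by a path
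with at most $h$ edges between different parts.
\end{theorem}

\begin{lemma}\label{lemma-smooth}
If the class of $H$-minor-free graphs is $q$-tame, then there exists $c$ such that the following holds for every $k\ge 1$.
If an $H$-minor-free graph $G$ has a $ck$-closed $\ZZ_q$-form $z$ that is odd on every edge, then $G$ is $C_{2k+1}$-colorable.
\end{lemma}
\begin{proof}
We can assume that $G$ is connected. Let $h$ be the constant from Theorem~\ref{thm-short}, and let $g$ and $K$ be the constants from the definition of tameness for $L=2h+1$.
Let $M=Kh$, $\Delta=2M(2k+1)$ and $c=g(6M+1)$, so that $ck\ge g(\Delta+1)\ge 2\Delta+1$.

Take the partition from Theorem~\ref{thm-short}. By Observation~\ref{obs-basic}(a), the form $z$ is exact on each part, and so some form $z'=z+d\varphi$ vanishes on all edges inside the parts.
Give these edges length $0$. A closed walk of weighted length at most $g$ can be rerouted inside the parts, without changing its sum, to have at most $g(\Delta+1)$ edges.
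Hence $z'$ is $g$-closed in the weighted graph, and it has a $(2h+1,K)$-lift $y$ there. Every closed walk $W$ satisfies
\begin{equation}\label{eq-par}
y(W)\equiv |W|\pmod 2,
\end{equation}
where $|W|$ is the number of its edges.

From now on, $\dist$ is the unweighted distance in $G$. If $\dist(u,x)\le\Delta$, let $\zeta(u,x)$ be the sum of $y$ along a path from $u$ to $x$ of weighted length at most $h$.
This number does not depend on the path, and $|\zeta(u,x)|\le M$. Let $\eta=2M/\Delta=1/(2k+1)$ and
$$\psi(u)=\max\{\zeta(u,x)-\eta\dist(u,x):\dist(u,x)\le\Delta\}.$$
The term for $x=u$ is zero, and the terms with $\dist(u,x)=\Delta$ are negative. So the maximum is attained at distance less than $\Delta$.

Let $uv$ be an edge, and let $x$ attain the maximum for $v$. Then $\dist(u,x)\le\dist(v,x)+1\le\Delta$. Since $y$ is $(2h+1)$-closed in the weighted graph,
we have $\zeta(u,x)=y(u,v)+\zeta(v,x)$. Therefore $\psi(u)\ge y(u,v)+\psi(v)-\eta$. The same holds with $u$ and $v$ exchanged, and thus all values of the
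real form $\omega=y+d\psi$ lie in $[-\eta,\eta]$.

Fix a vertex $v_0$. For each vertex $v$, let $\theta(v)=|W|+\omega(W)\in\mathbb{R}/2\ZZ$, where $W$ is any walk from $v_0$ to $v$. By~\eqref{eq-par}, this does not depend on $W$.
On this circle of circumference $2$, adjacent vertices are mapped to points at distance at least $1-\eta=2k/(2k+1)$.
Divide the circle into $2k+1$ equal half-open arcs, numbered consecutively by $\ZZ_{2k+1}$. The numbers of the arcs containing the images of adjacent vertices differ by $\pm k$.
The pairs of numbers that differ by $\pm k$ form a cycle of length $2k+1$, and so $G$ is $C_{2k+1}$-colorable.
\end{proof}

The main results now follow.

\begin{proof}[Proof of Theorems~\ref{thm-wind} and~\ref{thm-odd}]
If $\wg(G)>ck$, take an orientation in which all cycles of length at most $ck$ are balanced. The $\ZZ_4$-form with value $1$ in the direction of each edge is $ck$-closed.
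If $G$ has odd girth greater than $ck$, then the $\ZZ_2$-form with value $1$ on each edge is $ck$-closed.
Apply Corollary~\ref{cor-tame} and Lemma~\ref{lemma-smooth}, with $q=4$ in the first case and $q=2$ in the second.
\end{proof}

It remains to prove Theorem~\ref{thm-rest}. For part (a), we combine the theorem of Bonamy et al.~\cite{asdim} that proper minor-closed classes have
asymptotic dimension at most two with the usual $4$-coloring of the Borsuk graph of the sphere.

\begin{proof}[Proof of Theorem~\ref{thm-rest}]
By~\cite{asdim}, there exists $D$ such that the vertex set of every $H$-minor-free graph $G$ is a union of sets $V_1$, $V_2$ and $V_3$ for which all components of the graphs $G[N_2(V_i)]$
have weak diameter at most $D$. Suppose that $G$ has odd girth greater than $2D+1$. By Observation~\ref{obs-basic}(a), each graph $G[N_2(V_i)]$ has a proper coloring $s_i$ with colors $\pm1$.
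Let $x_i(v)=s_i(v)(2-\dist(v,V_i))$ for $v\in N_2(V_i)$, and $x_i(v)=0$ for the other vertices. Each vector $x(v)=(x_1(v),x_2(v),x_3(v))$ has a coordinate equal to $\pm 2$,
and for each edge $uv$, all coordinates of $x(u)+x(v)$ lie in $[-1,1]$.
Color $v$ by a vector $t\in\{(1,1,1),(1,-1,-1),(-1,1,-1),(-1,-1,1)\}$ that maximizes $t\cdot x(v)$. The maximum is at least $2$, since each signed unit vector is the
average of two of the four colors. If adjacent vertices $u$ and $v$ had the same color $t$, then $4\le t\cdot(x(u)+x(v))\le 3$. This contradiction proves (a).

For (b), let $Y$ be a minimal non-$3$-colorable subgraph of a non-bipartite projective quadrangulation of odd girth at least $g$, and let $uv$ be an edge of $Y$.
The graph $Y-uv$ is $3$-colorable, and all its $3$-colorings give $u$ and $v$ the same color. Let $F$ be obtained from $Y-uv$ by adding a vertex $u'$ adjacent to $v$.
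A coloring of $u$ and $u'$ extends to a $3$-coloring of $F$ if and only if their colors differ.

Given a planar graph $G$, replace each of its edges by a copy of $F$, identifying $u$ and $u'$ with the ends of the edge. The resulting graph $G'$ is $3$-colorable if and only if $G$ is.
It has a homomorphism to $Y$ that maps all vertices of $G$ to $u$, and so its odd girth is at least $g$.
Moreover, $G'$ arises by $2$-sums from $G$ and from copies of $F+uu'$, which is a subdivision of $Y$. Hence all $3$-connected minors of $G'$ are projective-planar, and $G'$ is $H$-minor-free.
Since $3$-colorability of planar graphs is NP-complete~\cite{gjs}, part (b) follows.
\end{proof}

\end{document}
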